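\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Indecomposable representations of the homogeneous Galilei group with spins 0, 1/2 and 1: a short derivation, directly and via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and complete proof is given of the classification, due to de Montigny, Niederle and Nikitin, of the indecomposable finite-dimensional representations of the homogeneous Galilei group containing only spins 0, 1/2 and 1. One vector and one linear form are used to write down an operator which commutes with the representation. Indecomposability makes this operator invertible, and the list is read off from its range. The resulting bases also exhibit every representation as a contraction of a representation of the Lorentz group.
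\end{abstract}

\section{Introduction}

A finite-dimensional representation of the Lorentz group always splits into irreducible ones. This fails for the homogeneous Galilei group $HG(1,3)$, so the building blocks of Galilei invariant field theories are its indecomposable representations. Those of low spin were found by de Montigny, Niederle and Nikitin \cite{MNN} (see also \cite{NN1}) and were later used to classify wave equations \cite{NN2,NN3}. Their result is the following.

\medskip
\noindent{\bf Theorem.} {\it Up to equivalence, $HG(1,3)$ has exactly twelve indecomposable finite-dimensional complex representations, single- or two-valued, whose restrictions to rotations contain only spins $0$, $1/2$ and $1$. They are the two spinor representations (\ref{spinors}) and the ten representations of Table 1. Each is a contraction of a representation of the Lorentz group.}
\medskip

In \cite{MNN} the case of integer spins is reduced to a problem on three matrices $A,B,C$. There are several ways to proceed from there.

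The original argument has three steps: $A$ must be a single Jordan cell, the sizes of the matrices obey certain inequalities, and the equations are solved for each admissible size. The first two steps are asserted in \cite{MNN} without proof, and only the outcome of the third is given.

A second way is offered by the representation theory of associative algebras. The equations for $A,B,C$ define a special biserial algebra, in fact a Brauer tree algebra, so one can invoke the general classification by strings and bands \cite{WW,BR}. Alternatively, one can split off two projective-injective modules, pass to an algebra with radical square zero, and apply Gabriel's theorem \cite{Gab} to its separated quiver $A_4$. Both versions rest on another classification theorem.

The way taken here needs no such theorem, no preliminary normal form and no bounds on dimensions. It starts from the idea, used in Pt\'ak's proof of the Jordan theorem \cite{Ptak,dB}, of isolating a longest Jordan chain by means of a vector and a linear form. What we add is a rule for choosing the two which takes care of $B$ and $C$ at the same time.

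The article has two aims: (1) to prove that the list is complete, and that its members are indecomposable and inequivalent; (2) to obtain the contractions from one grading. Section 2 fixes the definitions. Sections 3 and 4 treat spinor and vector representations, Section 5 treats contractions, and Section 6 is a discussion.

\section{The homogeneous Galilei group and its Lie algebra}

The group $HG(1,3)=SO(3)\ltimes\mathbb R^3$ is generated by rotations and boosts. Its single- and two-valued representations are those of the simply connected group $SU(2)\ltimes\mathbb R^3$. They therefore correspond, with the same invariant subspaces and equivalences, to representations of the Lie algebra $hg(1,3)$:
\begin{equation}\label{alg}
[S_a,S_b]=\ri\varepsilon_{abc}S_c,\qquad
[S_a,\eta_b]=\ri\varepsilon_{abc}\eta_c,\qquad
[\eta_a,\eta_b]=0 .
\end{equation}
The carrier space $\mathcal H$ is always complex and finite-dimensional. We need two standard facts.

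The first is the Wigner--Eckart theorem. Under rotations $\mathcal H$ splits as $\bigoplus_s M_s\otimes D(s)$, where $D(s)$ is irreducible of spin $s\in\{0,\frac12,1\}$ and $M_s$ is a multiplicity space. The second relation (\ref{alg}) says that the $\eta_a$ define a rotation-equivariant map $D(1)\otimes\mathcal H\to\mathcal H$. Now
\begin{gather*}
D(1)\otimes D(0)=D(1),\qquad
D(1)\otimes D(\tfrac12)=D(\tfrac12)\oplus D(\tfrac32),\\
D(1)\otimes D(1)=D(0)\oplus D(1)\oplus D(2).
\end{gather*}
By Schur's lemma $\eta_a$ can have only the blocks $\frac12\to\frac12$, $1\to1$, $0\to1$ and $1\to0$. Each block is the tensor product of a map of multiplicity spaces with a vector operator which is unique up to a factor. In particular the part of spin $1/2$ is a direct summand, and it can be treated separately.

The second fact is a case of Fitting's lemma:
\begin{quote}
(F) {\it An operator $T$ which commutes with an indecomposable representation and fixes a non-zero vector is invertible.}
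\end{quote}
Indeed, $\mathcal H=\ker T^k\oplus\im T^k$ for large $k$. Both summands are invariant and the second is non-zero, so the first vanishes.

\section{Spinor representations}

Here we follow \cite{MNN}. If only spin $1/2$ occurs, then
\begin{equation}\label{half}
S_a=\tfrac12 I\otimes\sigma_a,\qquad \eta_a=\tfrac12A\otimes\sigma_a,\qquad
[\eta_a,\eta_b]=\tfrac{\ri}2\varepsilon_{abc}A^2\otimes\sigma_c,
\end{equation}
where $\sigma_a$ are the Pauli matrices. Thus (\ref{alg}) means $A^2=0$. Operators commuting with the $S_a$ act on the first factor only, so equivalences and decompositions of the representation are those of $A$. Hence exactly two representations are indecomposable, those given by the Jordan cells
\begin{equation}\label{spinors}
A=(0),\qquad A=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}

\section{Vector representations}

\subsection{The matrix problem}

We first recall the reduction made in \cite{MNN}. Let only spins 1 and 0 occur, and put $V=M_1$, $W=M_0$. Define $3\times3$ matrices $s_a$ and rows $k_a$ by $(s_a)_{bc}=-\ri\varepsilon_{abc}$ and $(k_a)_b=\ri\delta_{ab}$. They satisfy
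\begin{gather*}
[s_a,s_b]=k_a^\dagger k_b-k_b^\dagger k_a=\ri\varepsilon_{abc}s_c,\qquad k_ak_b^\dagger=\delta_{ab},\\
s_ak_b^\dagger=\ri\varepsilon_{abc}k_c^\dagger,\qquad k_as_b=\ri\varepsilon_{abc}k_c .
\end{gather*}
In particular $s_a$, $k_a^\dagger$ and $k_a$ are vector operators. By Section 2, the general solution of the first two relations (\ref{alg}) on $\mathcal H=(V\otimes\mathbb C^3)\oplus W$ is
\begin{equation}\label{form}
S_a=\begin{pmatrix}I\otimes s_a&0\\0&0\end{pmatrix},\qquad
\eta_a=\begin{pmatrix}A\otimes s_a&B\otimes k_a^\dagger\\C\otimes k_a&0\end{pmatrix},
\end{equation}
with $A:V\to V$, $B:W\to V$ and $C:V\to W$. The same identities give
\begin{equation}\label{comm}
[\eta_a,\eta_b]=\ri\varepsilon_{abc}
\begin{pmatrix}(A^2+BC)\otimes s_c&2AB\otimes k_c^\dagger\\2CA\otimes k_c&0\end{pmatrix},
\end{equation}
so the boosts commute if and only if
\begin{equation}\label{ABC}
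A^2+BC=0,\qquad AB=0,\qquad CA=0 .
\end{equation}

By Schur's lemma the operators commuting with the $S_a$ are $T=(P\otimes I)\oplus Q$, where $P$ acts on $V$ and $Q$ on $W$. Such a $T$ commutes with the $\eta_a$ if and only if
\begin{equation}\label{PQ}
PA=AP,\qquad PB=BQ,\qquad CP=QC .
\end{equation}
Thus equivalences are changes of bases in $V$ and $W$, and decompositions of the representation are decompositions of $V$ and $W$ respected by $A,B,C$.

\subsection{Solution of the matrix problem}

If $V=0$, all generators vanish, and the only indecomposable representation is the one-dimensional scalar. All the other cases are covered by one statement.

\medskip
\noindent{\bf Lemma.} {\it Let $(A,B,C)$ be an indecomposable solution of (\ref{ABC}) with $V\ne0$. Then $V$ has a basis $e_1,\dots,e_n$ with $n\le3$, and $W$ is spanned by two vectors $u,w$, possibly zero, such that
\begin{equation}\label{normal}
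\begin{gathered}
Ae_j=e_{j+1}\quad(e_{n+1}=0),\qquad Ce_j=\delta_{j1}u,\\
Bu=-A^2e_1,\qquad Bw=e_n\ \text{ if }w\ne0 .
\end{gathered}
\end{equation}
For $n=3$ one can take $w=0$.}

\medskip
\noindent{\it Proof.} We treat vectors as columns and linear forms as rows, so that a vector followed by a form is an operator. Since $A^3=-ABC=0$, the least $n$ with $A^n=0$ is 1, 2 or 3. Put $N=A^{n-1}\ne0$, where $A^0=I$. Make two choices, in this order:
\begin{itemize}
\item a vector $e\in V$ with $Ne\ne0$, and with $Ce=0$ if this is possible;
\item a form $f$ on $V$ with $fNe=1$, and with $fB=0$ if this is possible.
\end{itemize}
Put $e_j=A^{j-1}e$, $u=Ce$, $h=fB$ and
\begin{equation}\label{P}
P=\sum_{j=1}^n e_j\,fA^{n-j}.
\end{equation}
The difference $AP-PA$ telescopes to $A^nef-efA^n=0$. From $Ae_n=0$, $AB=0$ and $CA=0$ we get, respectively,
\begin{equation}\label{three}
Pe_n=e_n,\qquad PB=e_nh,\qquad CP=u\,fN .
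\end{equation}
We now find a $Q$ which satisfies (\ref{PQ}).

For $n=3$ we have $BC=-N$, so $Bu=-e_n$ and $hC=-fN$. Thus $Q=-uh$ satisfies (\ref{PQ}). We put $w=0$.

For $n\le2$ we have $BC=0$, so $Bu=0$ and $hC=0$. Here the two choices come into play.
\begin{itemize}
\item If $h\ne0$, then by the choice of $f$ every form vanishing on $\im B$ vanishes on $e_n$. Hence $e_n=Bw$ for some $w\in W$. If $h=0$, put $w=0$.
\item If $u\ne0$, then by the choice of $e$ we have $\ker C\subseteq\ker N$. Hence $fN=gC$ for some form $g$ on $W$. If $u=0$, put $g=0$.
\end{itemize}
In all cases (\ref{three}) becomes $PB=Bwh$ and $CP=ugC$. Since $Bu=0$ and $hC=0$, the operator $Q=wh+ug$ satisfies (\ref{PQ}).

So $(P\otimes I)\oplus Q$ commutes with the representation and fixes $e_n\otimes\mathbb C^3$. By (F), $P$ and $Q$ are surjective. Therefore $V$ is spanned by $e_1,\dots,e_n$ and $W$ by $u,w$. The $e_j$ form a basis, because a nilpotent $A$ with $A^{n-1}\ne0$ requires $\dim V\ge n$. Formulae (\ref{normal}) follow from the definitions and (\ref{ABC}). \hfill$\square$

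\medskip
If $n=3$, then $Bu=-e_3\ne0$, so $u$ is a basis of $W$. If $n=1$ or $2$, then $Bu=0$, while $Bw\ne0$ whenever $w\ne0$. So the non-zero vectors among $u,w$ form a basis of $W$, which leaves four possibilities for each of these $n$. Together with the scalar we obtain the ten entries of Table 1. They are labelled, as in \cite{NN2}, by $n=\dim V$, $m=\dim W$ and $\lambda=\operatorname{rank}B$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}\hline
$D(n,m,\lambda)$&Basis of $W$&Non-zero values of $B$ and $C$\\\hline
$D(0,1,0)$&one vector&none\\
$D(1,0,0),\ D(2,0,0)$&empty&none\\
$D(1,1,0),\ D(2,1,0)$&$u$&$Ce_1=u$\\
$D(1,1,1),\ D(2,1,1)$&$w$&$Bw=e_n$\\
$D(1,2,1),\ D(2,2,1)$&$w,u$&$Ce_1=u,\ Bw=e_n$\\
$D(3,1,1)$&$u$&$Ce_1=u,\ Bu=-e_3$\\\hline
\end{tabular}
\caption{Scalar and vector representations. The generators are (\ref{form}), with $Ae_j=e_{j+1}$ and $e_{n+1}=0$.}
\end{table}

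It remains to check the converse, which is clear for the scalar. For the other nine entries we argue as follows.
\begin{itemize}
\item {\it They solve (\ref{ABC}).} We have $\im B\subseteq\mathbb Ce_n=\ker A$, and $C$ vanishes on $\im A$. The operators $BC$ and $-A^2$ agree on $e_1$ and vanish on the other $e_j$.
\item {\it They are indecomposable.} Let $V=V'\oplus V''$, $W=W'\oplus W''$ be a decomposition. Since $A$ is nilpotent with one-dimensional kernel, we may assume $V''=0$. Then $W''\subseteq\ker B$ and $\im C\subseteq W'$. But $\ker B\subseteq\im C$ in all nine cases, so $W''=0$.
\item {\it They are inequivalent.} The invariants $(n,m,\lambda)$ of all ten entries are distinct.
\end{itemize}
Thus the classification is proved. The matrices are those of Table 1 in \cite{MNN}, after interchanging $e_1,e_2$ in $D(2,1,1)$ and changing the sign of $u$ in $D(3,1,1)$. The scalar is denoted there by $D(0,0,0)$.

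\section{Contractions from the Lorentz algebra}

A representation of $so(1,3)$ consists of matrices $S_a,L_a$ which satisfy the first two relations (\ref{alg}), with $L_a$ in place of $\eta_a$, and $[L_a,L_b]=-\ri\varepsilon_{abc}S_c$. It {\it contracts} \cite{IW} to $S_a,\eta_a$ if
\begin{equation}\label{limit}
\eta_a=\lim_{\tau\to0}\tau\,U_\tau L_aU_\tau^{-1}
\end{equation}
for some invertible $U_\tau$ commuting with the $S_a$. We write $L_a$ in the form (\ref{form}) with maps $A',B',C'$. By (\ref{comm}) the Lorentz relations are
\begin{equation}\label{lor}
A'^2+B'C'=-I,\qquad A'B'=0,\qquad C'A'=0 .
\end{equation}

For the scalar take $L_a=0$. For the other entries of Table 1 assign the degrees
\[
\deg e_j=j,\qquad \deg u=2,\qquad \deg w=n-1 .
\]
Then $A,B,C$ raise the degree by exactly one. As in \cite{MNN} we take $U_\tau$ diagonal: let it act as $\tau^{-d}$ in degree $d$. In (\ref{limit}) a matrix element leading from degree $d$ to degree $d'$ acquires the factor $\tau^{1+d-d'}$. It is therefore enough to solve (\ref{lor}) by adding to $A,B,C$ terms which do not raise the degree. In $A$ we change only the value on $e_n$.

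Let $W=0$. Put $A'e_1=\ri e_1$ for $n=1$, and $A'e_2=-e_1$ for $n=2$. Then $A'^2=-I$, as required. By (\ref{half}), the same $A'$ and the same degrees serve for the two spinor representations, with $L_a=\frac12A'\otimes\sigma_a$.

Let $W\ne0$. Define $A'e_n$ and a vector $z$ by
\[
\begin{array}{c|ccc}
n&1&2&3\\\hline
A'e_n&0&\ri e_2&-e_2\\
z&e_1&e_1+\ri e_2&e_1+e_3
\end{array}
\]
and let $\varphi$ be the form with $\varphi e_j=\delta_{j1}$. Evaluation on the $e_j$ gives
\[
A'z=0,\qquad \varphi A'=0,\qquad A'^2+I=z\varphi .
\]
Hence $B'=z\beta$ and $C'=c\varphi$ solve (\ref{lor}) for any $c\in W$ and any form $\beta$ on $W$ with $\beta c=-1$. Put $\beta u=-1$ and $\beta w=\ri^{1-n}$ on those of $u,w$ which belong to the basis. Take $c=u$ if $u$ belongs to the basis, and $c=-\ri^{n-1}w$ otherwise.

Then $(B'-B)u$ is a combination of basis vectors of degree at most 2. The vector $(B'-B)w$ is $0$ for $n=1$ and $-\ri e_1$ for $n=2$. Finally $C'=C$ unless $u$ is absent, and in that case $C'e_1$ has degree $n-1\le1$. So no added term raises the degree, and (\ref{limit}) holds. This completes the proof of the Theorem.

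\medskip
The Lorentz representations just used are easily identified. For $V,W\ne0$ we have $V=\mathbb Cz\oplus\ker\varphi$ and $W=\mathbb Cc\oplus\ker\beta$. The pair $z,c$ gives the four-vector $D(\frac12,\frac12)$, and $\ker\beta$ consists of scalars. On $\ker\varphi$, or on $V$ when $W=0$, we have $A'^2=-I$, and the eigenvalues $\ri$ and $-\ri$ give $D(1,0)$ and $D(0,1)$. The outcome is Table 2. It agrees with Table 2 of \cite{MNN}, except that the sum printed there for the eight-dimensional $D(2,2,1)$ has dimension six, evidently by a misprint.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}\hline
Representation of $hg(1,3)$&Representation of $so(1,3)$\\\hline
$D(0,1,0)$&$D(0,0)$\\
$D(1,0,0)$&$D(1,0)$\\
$D(1,1,0),\ D(1,1,1)$&$D(\frac12,\frac12)$\\
$D(1,2,1)$&$D(\frac12,\frac12)\oplus D(0,0)$\\
$D(2,0,0)$&$D(1,0)\oplus D(0,1)$\\
$D(2,1,0),\ D(2,1,1)$&$D(\frac12,\frac12)\oplus D(1,0)$\\
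$D(2,2,1)$&$D(\frac12,\frac12)\oplus D(1,0)\oplus D(0,0)$\\
$D(3,1,1)$&$D(\frac12,\frac12)\oplus D(1,0)\oplus D(0,1)$\\\hline
\end{tabular}
\caption{Lorentz representations which contract to those of Table 1.}
\end{table}

\section{Discussion}

The list of representations, the reduction to (\ref{ABC}) and the use of diagonal contracting matrices are due to \cite{MNN}. Formula (\ref{P}) is the familiar averaging which turns an operator into one commuting with a nilpotent matrix. The contribution of the present article is the choice of $e$ and $f$ together with the companion operator $Q$, and the uniform solution of (\ref{lor}).

The surjectivity of $P$ and $Q$ replaces all three steps of the original argument. It shows that $A$ is one Jordan cell, it bounds the dimensions, and it supplies bases in which $B$ and $C$ already have their final form. It also explains the count $10=1+4+4+1$. Besides the scalar, there are chains of one, two or three vectors. To a chain of length one or two, a scalar may or may not be attached at each end, which gives four representations for each length. For length three the relation $BC=-A^2$ forces a single scalar joining the two ends.

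\end{document}
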